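\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diam}{diam}

\title[Lam\'e equations on a fixed torus]{Finiteness of Lam\'e equations\\ with finite monodromy\\ on a fixed torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chou, Wang and Wu classified and counted the Lam\'e equations $y''=(n(n+1)\wp(z)+B)y$ with a given index $n$ and a given finite monodromy group. They asked for the classification on a given torus $E_\tau$.

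We prove that on every torus only finitely many pairs $(n,B)$ with $n\notin\frac12+\Z$ have finite monodromy, apart from the known families with $B=0$ and $j(\tau)=0,1728$. Neither the index nor the group is assumed bounded. We also give an algorithm which computes the complete list from $j(\tau)$.

The proof rests on (1) a one-sided inequality for a sum over primes, obtained from Frobenius powers of algebraic solutions, and (2) Weil's explicit formula, which turns this inequality into positive density of the set of indices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of results}

\subsection{Lam\'e equations with finite monodromy}
On $E_\tau=\C/(\Z+\Z\tau)$ consider the Lam\'e equation
\begin{equation}\label{lame}
y''=\bigl(n(n+1)\wp(z)+B\bigr)y,
\end{equation}
with monodromy group $M\subset \mathrm{SL}_2(\C)$. Its exponents at $z=0$ are $-n$ and $n+1$. If $M$ is finite then $n\in\Q$, and we may assume $n\ge-\frac12$ by the symmetry $n\mapsto-1-n$.

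For $n\in\frac12+\Z$ the problem was settled on every torus by Brioschi, Halphen and Crawford: $M$ is finite exactly when $B$ is a root of an explicit polynomial of degree $n+\frac12$. For the other $n$, the possible indices and groups were listed by Beukers and van der Waall \cite{BW}. The equations with $n\in\N$ were counted in \cite{Da,CKL,Wu}. Using spherical tori, Chou, Wang and Wu completed the picture.

\begin{theorem}[\cite{CWW}]\label{t:CWW}
For a given $n\notin\frac12+\Z$ and a given finite group $M$, there are finitely many equations \eqref{lame} with monodromy $M$, up to isomorphism. Their number is given by an explicit formula, and each of them comes from an explicit dessin d'enfant.
\end{theorem}

In particular $j(\tau)$ is algebraic for all these equations.

\subsection{Equations on a fixed torus}
A dessin does not display its conformal structure. The paper \cite{CWW} therefore ends with the problem of determining all equations \eqref{lame} with finite monodromy on one given torus.

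Two tori carry infinite families. We call \eqref{lame} \emph{symmetric} if $B=0$ and $j(\tau)\in\{0,1728\}$. A symmetric equation is the pullback of a hypergeometric equation with exponent differences $(\frac12,\frac13,\frac{2n+1}6)$ or $(\frac12,\frac14,\frac{2n+1}4)$. For $n\notin\frac12+\Z$, Schwarz's list shows that its monodromy is finite exactly when
\begin{equation}\label{sym}
\begin{aligned}
&j=0, &&n\in\bigl\{1,\tfrac14,\tfrac74,\tfrac1{10},\tfrac7{10},\tfrac{13}{10},\tfrac{19}{10}\bigr\}+3\Z_{\ge0},\quad\text{or}\\
&j=1728, &&n\in\bigl\{\tfrac16,\tfrac56\bigr\}+2\Z_{\ge0}.
\end{aligned}
\end{equation}
These families appear in \cite{Mai} and \cite[\S3.2]{CWW}.

The closest earlier results keep $n$ fixed. Zapponi \cite{Za} deduced from Merel's theorem that, for $n=1$, only finitely many equations with finite monodromy have a field of moduli of bounded degree. For fixed $n$ and $\tau$, only finitely many $B$ give unitary monodromy; see \cite{Er} for $n\notin\frac12\Z$, and \cite[\S1.2]{CWW2} for the bound of Chen and Lin when $n\in\N$. These results do not prevent one torus from recurring for infinitely many $n$.

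\subsection{Summary of results}

\begin{theorem}\label{t:main}
Let $E_\tau$ be any complex torus.
\begin{enumerate}
\item Apart from the symmetric equations \eqref{sym}, only finitely many pairs $(n,B)$ with $n\notin\frac12+\Z$ give an equation \eqref{lame} with finite monodromy.
\item There is an algorithm which, given an algebraic number $j(\tau)$, lists all these equations.
\end{enumerate}
\end{theorem}

Thus infinitely many $n\notin\frac12+\Z$ occur on $E_\tau$ if and only if $j(\tau)=0$ or $1728$. If we take the union of the lists of Theorem~\ref{t:CWW} over all $(n,M)$ and remove \eqref{sym}, then the map to the $j$-line has finite, computable fibres.

In \S\ref{s:alg} we bound $|M|$ in terms of the torus alone. This leaves finitely many monodromy representations, which we call frames.

In \S\ref{s:ar} we fix a frame and reduce modulo primes. Each index which occurs makes certain determinants divisible by the primes in an interval. A very large index gives an upper bound for the same determinants, with the same main term. The outcome is a one-sided inequality for a sum over primes (Propositions~\ref{p:good} and~\ref{p:ineq}).

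In \S\ref{s:an} we show that this inequality forces the indices to have positive density. In \S\ref{s:sym} we show that positive density occurs only for symmetric equations, and we prove Theorem~\ref{t:main}.

\begin{remark}
Several of the tools are borrowed. The determinant estimates are in the tradition of P\'olya and Bertrandias, in the filtered form used by Bost \cite{Bo}. The gain from continuing beyond a univalent disc is suggested by the work of Calegari, Dimitrov and Tang \cite{CDT}. Frobenius powers of approximations go back to Mahler \cite{Mah}, and the use of primes in intervals in Pad\'e approximation is familiar from Chudnovsky \cite{Ch}. Lemma~\ref{l:der} is an elementary bound of Dwork--Robba type. The proof of Proposition~\ref{p:dens} ends with a device of Wirsing from the theory of multiplicative functions.
\end{remark}

\section{Algebraic aspect}\label{s:alg}

By Theorem~\ref{t:CWW} we may assume that $j(\tau)$ is algebraic. We rescale the lattice so that $g_2/4$ and $g_3/4$ are algebraic integers, and write $E$ for the torus. Put $x=\wp$ and $t=-2\wp/\wp'=z+\cdots$. On functions on $E$ and its coverings, a prime denotes $d/dz$. Throughout,
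\[
\theta=2n+1.
\]

\subsection{Frames and Lam\'e vectors}

\begin{definition}
A \emph{frame} consists of:
\begin{itemize}
\item a Galois covering $\pi\colon Y\to E$, with group $G$ of order $m$, which is unramified outside $0$ and factors through multiplication by $2$;
\item a point $P$ over $0$, with inertia group $I$ of order $e$;
\item a homomorphism $\rho\colon G\to\mathrm{SL}_2(\Q(\zeta_m))$.
\end{itemize}
We require that $G_0=\{\sigma\in G:\rho(\sigma)_{21}=0\}$ has index at least $3$, and that either
\begin{enumerate}
\item[(i)] $\rho(I)$ is diagonal and not scalar, or
\item[(ii)] $\rho(I)$ is trivial and every $\rho(\sigma)$ has the form $\left(\begin{smallmatrix}\alpha&\beta\\ \beta&\alpha\end{smallmatrix}\right)$.
\end{enumerate}
\end{definition}

In both cases $\rho(G_0)$ is diagonal. Indeed, in case (i) it is a finite triangular group, hence abelian, and it contains $\rho(I)$.

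For $a\in(\Z/m)^\times$ let $\rho_a$ be the conjugate of $\rho$ under $\zeta_m\mapsto\zeta_m^a$. Let $\varepsilon$ run over the four characters of $G$ which factor through $E[2]$. A \emph{vector of type $(a,\varepsilon)$} is a column $w=(w_1,w_2)$ of regular functions on $Y^\circ=Y\setminus\pi^{-1}(0)$ such that
\[
w\circ\sigma=\varepsilon(\sigma)\rho_a(\sigma)w\qquad(\sigma\in G).
\]
Orders at points over $0$ are normalized so that $t$ has order $1$, and $\ord$ denotes the order at $P$. The pole order of a vector is the same at all points over $0$.

\begin{lemma}\label{l:vec}
Let $w\ne0$ be a vector of type $(a,\varepsilon)$.
\begin{enumerate}
\item We have $w_2\ne0$. If $\ord w_2>0$, then $w_1/w_2$ is not constant.
\item Suppose $\ord w_1\ge-n$ and $\ord w_2\ge n+1$, where $n>0$. Then both are equalities, and $w$ is unique up to a scalar. Its components are independent solutions of \eqref{lame} for some $B$, and $t^nw_1$, $t^{-n-1}w_2$ are even power series in $t$.
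\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $w_2=0$ then $w_1=0$, because $G_0\ne G$. If $\ord w_2>0$ and $w_1/w_2$ is constant, then $w$ vanishes at every point over $0$, so $w=0$.

(2) The Wronskian $W=\det(w,w')$ is an elliptic function without poles. By (1) it is a nonzero constant. This forces the equalities, and uniqueness follows. Since $\det(w,w'')=0$, we have $w''=Qw$ with $Q=\det(w'',w')/W$. The function $Q$ is elliptic, regular outside $0$, and begins with $n(n+1)z^{-2}$. So $Q=n(n+1)\wp+B$.

The equation is even and $w_2$ is its solution with the larger exponent, which gives the parity of $w_2$. In case (i), $w_1$ is the other eigenfunction of the local monodromy, which gives its parity. In case (ii), $n\in\N$, and $w_1\pm w_2$ are eigenfunctions with distinct, mutually inverse characters. The map $z\mapsto-z$ exchanges them up to the factor $(-1)^n$, so $w_1(-z)=(-1)^nw_1(z)$.
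\end{proof}

We call a vector as in (2) a \emph{Lam\'e vector of index $n$}, and we call $n$ an \emph{index} of the frame. Unless stated otherwise, a Lam\'e vector $y$ is normalized by
\begin{equation}\label{norm}
y_1=t^{-n}+\cdots,\qquad y_2=c\,t^{n+1}+\cdots,\qquad W=\theta c,
\end{equation}
and $f=y_2/y_1$. Note that $\deg f\le mn$.

\begin{lemma}\label{l:frame}
Every equation \eqref{lame} with $n\notin\frac12+\Z$ and finite monodromy $M$ comes from a Lam\'e vector of a frame with $m\le4|M|$. If $n\notin\N$, then $|M|\le120$.
\end{lemma}

\begin{proof}
Let $Y$ be the smallest covering which factors through multiplication by $2$ and on which the solutions are single valued. Some solution has a pole on $Y$, so $n>0$. Take nonzero solutions $y_1\in z^{-n}\C[[z^2]]$ and $y_2\in z^{n+1}\C[[z^2]]$, and let $\rho$ be their monodromy. The critical values of $f=y_2/y_1$ are among the $[G:G_0]$ points $f(\sigma P)$. Since $Y$ has positive genus, $[G:G_0]\ge3$.

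The local monodromy at $0$ is the commutator of two generators of $M$. If $n\in\N$ it is trivial, so $M$ is abelian and not scalar. Its two eigenlines are exchanged by $z\mapsto-z$. After rescaling $y_2$ they are spanned by $y_1\pm y_2$, which gives (ii).

If $n\notin\N$ we have (i). By Brauer's theorem $\rho$ can be realized over $\Q(\zeta_m)$, with the same diagonal matrices on $I$; the change of basis is then diagonal. The group $M$ is not abelian. If it were binary dihedral, its cyclic subgroup of index $2$ would contain $\rho(I)$ and so be diagonal, contradicting $[G:G_0]\ge3$. Hence $M$ is binary tetrahedral, octahedral or icosahedral.
\end{proof}

\subsection{Bounding the order of the monodromy}
We use a standard fact on $p$-adic discs.

\begin{lemma}\label{l:disc}
Let $\omega$ generate the invariant differentials of the semistable model of an elliptic curve over $\C_p$. If $s$ is an analytic map from $\{|\zeta|<r\}$ to the curve, then $|s^*\omega/d\zeta|\le1/r$.
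\end{lemma}

\begin{proof}
Translate so that $s(0)=0$. Then $s$ takes values in the formal group; see \cite[\S4.5]{Be}. There $\omega$ is an integral power series times $du$, where $u$ is the formal parameter. Apply Cauchy's estimate to $|u\circ s|<1$.
\end{proof}

\begin{proposition}\label{p:order}
If $n\in\N$ and $M$ is finite, then $N=|M|$ is bounded by a computable constant depending only on $E$.
\end{proposition}

\begin{proof}
Let $y$ be the Lam\'e vector. By uniqueness it is defined over $\overline\Q$. The eigenfunction $u=y_1+y_2$ has a character of order $N$ and has $n$ zeros $a_1,\dots,a_n\in E$. By Abel's theorem $\sum a_i$ is a nonzero torsion point. Put $u_-=y_1-y_2$ and $x_i=x(a_i)$. Then $X=uu_-=\prod(x-x_i)$, and
\[
\frac{u'}u=\frac{X'+W_0}{2X},\qquad W_0=u'u_--uu_-'=\wp'(a_1)\prod_{i>1}(x_1-x_i).
\]

Fix a $p$-adic absolute value on $\overline\Q$, and number the zeros so that $|x_1|$ is minimal. The points with $|x|>p^{2/(p-1)}$ form, with $0$, a torsion-free group \cite[IV.6]{Si}. Hence $|x_1|\le p^{2/(p-1)}$, and
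\[
|W_0|\le\max(1,|x_1|)^{3/2}\prod_{i>1}\max(1,|x_i|)\le p^{1/(p-1)}\|X\|,
\]
where $\|X\|$ is the Gauss norm. Let $X_0$ be a multiple of $X$ with Gauss norm $1$. The ring $\mathcal R=\mathcal O_{\C_p}[\wp,\wp',1/X_0]$ is stable under $d/dz$, and $u'/u\in b\mathcal R$ with $|b|=p^{1/(p-1)}/|2|$. So $u^{(k)}/u\in b^k\mathcal R$ for all $k$. At an $\mathcal O_{\C_p}$-point of $\mathcal R$, the Taylor series of $\wp,\wp',1/X_0$ and $u$ therefore converge on the open disc of radius
\[
r_p=|2|\,p^{-2/(p-1)}.
\]

Let $E'\to E$ be the cyclic isogeny of degree $N$ on which $u$ is single valued. The Taylor series define an analytic map from this disc to $E'$, under which $dz$ pulls back to $d\zeta$. At each finite place $v$ write $dz=\mu_v\omega_v$ on $E'$, with $\omega_v$ as in Lemma~\ref{l:disc}. That lemma gives $|\mu_v|\ge r_p$. If $p\nmid N$ we even have $|\mu_v|\ge1$, since the isogeny is then \'etale and our model of $E$ is integral.

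Now compute the stable Faltings height of $E'$ with the section $dz$. At each complex place the area of $E'$ is $N$ times that of $E$. Thus
\[
h(E')\le-\tfrac12\log N+\sum_{p\mid N}\frac{2\log p}{p-1}+C(E).
\]
The left side is bounded below by an explicit absolute constant \cite{De}. The sum is at most $\frac15\log N+O(1)$. This bounds $N$.
\end{proof}

There are finitely many frames with bounded $m$, up to isomorphism and diagonal conjugation of $\rho$. It remains to treat one frame.

\section{Arithmetic aspect}\label{s:ar}

Fix a frame. Let $\Theta_a$ be the set of numbers $2n+1$, where $n$ runs over the indices of Lam\'e vectors of type $(a,\varepsilon)$ for all $\varepsilon$. The action of $I$ shows that the elements of $\Theta_a$ lie in $\frac1e\Z$ and are congruent modulo $2$. With $u_+=\max(u,0)$ and $\Lambda$ the von Mangoldt function, put
\begin{gather*}
T_a(X)=\sum_{\theta\in\Theta_a}(1-|X-\theta|)_+,\qquad
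\kappa=\frac1{\phi(m)}\sum_a\int_0^\infty T_a(X)\frac{dX}{X^3},\\
\Psi_a(X)=\sum_{(q,m)=1}\Lambda(q)\,q\,T_{a/q}(X/q).
\end{gather*}
Then $0\le T_a\le1$, the slopes of $T_a$ are $0$ and $\pm1$, and $T_a(X)=0$ for $X\le2/e$.

Choose a number field $K\ni\zeta_{2m}$ over which everything is defined, and such that the completion of $K(Y)$ at $P$ is $K((t^{1/e}))$. By uniqueness, every Lam\'e vector and its $B$ are defined over $K$. The absolute values $|\cdot|_v$ extend the usual ones on $\Q$, and $d_v=[K_v:\Q_v]/[K:\Q]$.

Let $S$ consist of the infinite places and all places above a finite set of primes. We take it so large that the following hold at each $\p\notin S$, of residue characteristic $p$:
\begin{itemize}
\item $p\nmid m$, and $v_\p(p)=1$;
\item the Weierstrass model of $E$ and the covering $Y\to E$ have good reduction, and $t^{1/e}$ is a parameter along $P$;
\item the nonzero entries of the matrices $\rho_a(\sigma)$ are units.
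\end{itemize}
A vector is \emph{primitive} at $\p$ if it is integral with nonzero reduction $\bar w$. Lemma~\ref{l:vec}(1) holds modulo $\p$, with the same proof. If $q$ is a power of $p$ and $w$ has type $(a/q,\varepsilon)$, then $\bar w^{q}=(\bar w_1^q,\bar w_2^q)$ has type $(a,\varepsilon)$.

For a Lam\'e vector $y$, with $c$ as in \eqref{norm}, put
\[
\ell_v=\frac{\log|c|_v}{\theta},\qquad \ell(y)=\sum_{v\in S}d_v\ell_v .
\]

All constants and thresholds in this section are computable from the frame. They come from finitely many explicit functions on $Y$, from the prime number theorem for the fixed modulus $m$, and from one semistable model of $Y$ at each finite place of $S$. Such a model can be found by exhaustive search.

\subsection{Reduction modulo primes}
For a point $\xi$ of the Berkovich curve $Y^{\rm an}_v$ and a function $f$, write $\diam_\xi f=\inf_b|f-b|_\xi$, where $b$ runs over the constants.

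\begin{lemma}\label{l:der}
Let $v$ be finite, let $\xi$ be a point of type $2$, and let $y$ be any scalar multiple of a Lam\'e vector, with Wronskian $W$. Then
\[
|y_1|_\xi^2\,\diam_\xi f\cdot\min_{1\le k\le mn}|k|_v\le C_v|W|_v,
\]
where $C_v$ depends only on $E$ and $v$, and $C_v=1$ for $v\notin S$.
\end{lemma}

\begin{proof}
Choose an open disc $\{|\zeta|<1\}$ with boundary $\xi$ on which $y$ is regular and $y_1$ has no zero. There $f=\sum f_k\zeta^k$, and $\max_{k\ge1}|f_k|\ge\diam_\xi f$. The least $k$ attaining the maximum is the number of zeros of $f-f_0$ in the disc, so $k\le mn$. Finally $|kf_k|\le\sup|df/d\zeta|$ and $df=Wy_1^{-2}dz$. Apply Lemma~\ref{l:disc} to $dz$.
\end{proof}

\begin{proposition}\label{p:good}
For every $\eta>0$, all Lam\'e vectors of sufficiently large index satisfy $\ell(y)\le2\kappa+\eta$.
\end{proposition}

\begin{proof}
We may assume $\eta<1$, and it suffices to obtain $2\kappa+O(\eta)$. Let $y$ have type $(a,\varepsilon)$. By the product formula,
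\[
\theta\,\ell(y)=\sum_{\p\notin S}d_\p\,v_\p(c)\log p .
\]
Given $\p\notin S$, rescale $y$ to be primitive. Its leading coefficients $c_1,c_2$ are integral, with $c=c_2/c_1$ and $W=\theta c_1c_2$. The reduction $\bar f$ is not constant. So Lemma~\ref{l:der}, at the generic point of the special fibre, gives
\begin{equation}\label{val}
v_\p(c_1)+v_\p(c_2)\le v_\p(W)\le\log(mn)/\log p .
\end{equation}
Hence the primes $p\le\eta\theta$ contribute $O(\eta\theta)$ for large $n$.

Now let $p>\eta\theta$. For large $n$ we have $p^2>mn$, so $v_\p(c_1)+v_\p(c_2)\le1$. We may also assume that $p$ is so large that, for all $d\le1/\eta$, the linear conditions defining Lam\'e vectors of index $d$ keep their rank modulo $\p$, and these vectors are primitive with unit leading coefficients.

\emph{Claim 1. If $\theta_1=2d+1\in\Theta_{a/p}$ and $\theta_1<\theta/p\le\theta_1+1$, then $v_\p(c)=-1$.}

Let $w$ be the corresponding Lam\'e vector of index $d$. The function $\det(\bar y,\bar w^p)$ is $G$-invariant up to sign and regular on $\bar Y^\circ$. Its order is at least $\min(p(d+1)-n,\,n+1-pd)>0$, so it vanishes. Hence $\ord\bar f=p\theta_1<\theta$. As $\ord\bar y_2\ge n+1$, we get $\ord\bar y_1>-n$. So $v_\p(c_1)=1$ and $v_\p(c_2)=0$.

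\emph{Claim 2. If $v_\p(c)>0$, then $|\theta/p-\theta_1|<1$ for some $\theta_1\in\Theta_{a/p}$.}

Here $\overline W=0$, so $\bar f=g^p$. The map $g$ is projectively equivariant for $\rho_{a/p}$. It is tame, because $\deg g\le mn/p<p$. Put $d=\deg g/m$ and $\mu=\ord g$, and let $\nu\le n$ be the pole order of $\bar y$. Then
\[
pd\le\nu,\qquad p\mu\ge n+1+\nu,
\]
so $\mu>2d$. Since $G$ acts freely on $\bar Y^\circ$, the ramification of $g$ there has degree $mr$ for an integer $r\ge0$. The Riemann--Hurwitz formula reads
\[
m(1-1/e)=-2md+(m/e)(e\mu-1)+mr,
\]
that is, $\mu=2d+1-r$. Therefore $r=0$, $\mu=2d+1$, and $pd\le n\le p(d+1)-1$.

By Hilbert's Theorem 90, $g=w_2/w_1$ for a $\rho_{a/p}$-equivariant column $w$ of rational functions. Since $g$ is unramified on $\bar Y^\circ$, the Wronskian of $w$ is a function on $\bar E$ with even divisor. Over $\overline{\mathbb F}_p$ it has a square root on the covering given by multiplication by $2$. Dividing $w$ by this root, we get a vector of some type $(a/p,\varepsilon')$ with $w_1^2g'=1$. Its orders are $-d$ and $d+1$. As $d\le1/\eta$, a Lam\'e vector of this type and index exists in characteristic zero. This proves the claim.

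Since $v_\p(c)\le1$, the two claims show that $v_\p(c)$ is at most the left derivative of $T_{a/p}$ at $\theta/p$. By the prime number theorem in progressions, the primes $p>\eta\theta$ contribute at most
\[
\frac{\theta}{\phi(m)}\sum_b\int_0^{1/\eta}T_b'(X)\frac{dX}{X^2}+o(\theta)\le(2\kappa+\eta^2+o(1))\,\theta.\qedhere
\]
\end{proof}

\subsection{Determinants}
We use two kinds of $K[x]$-modules of regular functions on $Y^\circ$:
\[
\F^{a}=\{w_2: w\text{ of type }(a,1)\},\qquad \F^{0}=\{G_0\text{-invariant functions}\}.
\]
Their ranks are $r=4$ and $r=2[G:G_0]\ge6$. On each of them $G_0$ acts by a character.

Let $\F$ be one of these modules. Let $\F_k$ be the subspace of functions with pole order at most $2k$ at all points over $0$. It is the space of sections of $\mathcal V(k)$ for a vector bundle $\mathcal V$ on the projective $x$-line. Splitting $\mathcal V$, we find $\varphi_1,\dots,\varphi_r\in\F$ and integers $b_l$ such that the functions
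\begin{equation}\label{basis}
x^j\varphi_l,\qquad 1\le l\le r,\quad 0\le j\le k+b_l,
\end{equation}
form a basis of $\F_k$ for every $k$. We assume $S$ chosen so that this remains true modulo every $\p\notin S$.

Let $i_1<\dots<i_N$ be the orders at $P$ of the nonzero elements of $\F_k$, so that $N=rk+O(1)$. They are congruent modulo $1$. Let $D_k$ be the determinant of the coefficients of $t^{i_1},\dots,t^{i_N}$ in the functions \eqref{basis}. It is a nonzero $S$-integer. Put
\[
A_k=\sum_{l,j}2j+\sum_\nu i_\nu,\qquad A_k^+=\sum_\nu(i_\nu-2k)_+ .
\]
For $\F^a$ the orders lie in $[-2k,2k+1]$, by Lemma~\ref{l:vec}(2). For $\F^0$ they lie in $[-2k,2mk]$, by counting poles. So, for $k$ at least some $k_0\ge2$, we have $A_k>0$ and
\begin{equation}\label{Ak}
\begin{aligned}
&A_k=4k^2+O(k)&&\text{for }\F^a,\\
&A_k=O(k^2),\quad A_k^+\ge2k^2-O(k)&&\text{for }\F^0.
\end{aligned}
\end{equation}

\begin{lemma}\label{l:div}
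For $\F^a$ we have $\sum_{v\in S}d_v\log|D_k|_v\ge\frac12\Psi_a(4k)-O(k\log k)$.
\end{lemma}

\begin{proof}
Let $\p\notin S$, and let $q$ be a power of $p$ with $T_{a/q}(4k/q)>0$. Then $q\le2ek$, and there is a Lam\'e vector $w$, of some type $(a/q,\varepsilon)$ and index $d$, with
\[
L_q:=\tfrac12qT_{a/q}(4k/q)=\min\bigl(2k-qd,\ q(d+1)-2k\bigr).
\]
Scale $w$ to be primitive, and put $J=\lfloor L_q\rfloor-2$. Consider the regular functions $h$ on $\bar Y^\circ$ with character $\varepsilon$ and pole order at most $J$. By Riemann--Roch on $\bar E$, they form a space of dimension at least $J$. Each $h\bar w^q$ has type $(a,1)$ and pole order at most $2k$. Its second component has order at least $2k+2$. So the matrix defining $D_k$ has corank at least $J$ modulo $\p$, and
\[
v_\p(D_k)\ge L_q-3 .
\]

For each $p$ use the largest such $q$, and apply the product formula. The terms $-3$ cost $O(k)$. Smaller powers of $p$ occur only if $p^2\le2ek$, and their $L_q$ add up to $O(k/p)$; omitting them costs $O(k\log k)$. The primes below $S$ contribute $O(k)$ to $\Psi_a(4k)$.
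\end{proof}

Upper bounds will come from the next lemma.

\begin{lemma}\label{l:det}
Let $K'$ be a finite extension of $K_v$, and let $\|\cdot\|$ be a norm on $\F_k\otimes K'$, ultrametric if $v$ is finite. Suppose that $|\lambda|\le C_\nu\|\varphi\|$ whenever $\varphi=\lambda t^{i_\nu}+\cdots$. Then, for any monic $P_j\in K'[x]$ of degree $j$,
\[
|D_k|_v\le N!\prod_\nu C_\nu\prod_{l,j}\|P_j\varphi_l\|.
\]
\end{lemma}

\begin{proof}
Restrict the coefficient of $t^{i_\nu}$ to the subspace $\{\ord\ge i_\nu\}$. By Hahn--Banach, extend it to a linear form of norm at most $C_\nu$. This changes it by a combination of the earlier coefficients, so the determinant is unchanged. It is also unchanged when $x^j$ is replaced by $P_j$. Now expand the determinant.
\end{proof}

\subsection{Estimates at the places of $S$}
Let $y$ be a Lam\'e vector of any type, with index $n\ge k^2$, where $k\ge k_0$.

\begin{lemma}\label{l:arch}
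There is an absolute constant $c_*>0$ such that, for $v$ infinite, $\ell_v\ge-O(1)$ and
\[
\log|D_k|_v\le A_k\ell_v-c_*A_k^++O(k\log k).
\]
\end{lemma}

\begin{proof}
We use Strebel's theorem \cite[\S23]{St}. Among the embedded discs $\psi\colon\{|s|<1\}\to E$ with $\psi(s)=s/\gamma+\cdots$ and $\gamma>0$, there is a unique one with $\gamma$ minimal. Its complement is a graph whose vertices have valence at least $3$, and $E$ is obtained by gluing arcs of the unit circle in pairs by maps $s\mapsto\text{const}/s$. By uniqueness, $\psi$ is odd. By Euler's formula there are at most six arcs, so one of them contains an open arc $\mathcal I$ of length $\pi/3$. The gluing extends $\psi$ holomorphically to
\[
\Omega=\{|s|<1\}\cup\{0<|s|<2,\ s/|s|\in\mathcal I\}.
\]
Up to rotation, $\Omega$ is a fixed simply connected domain, and $\psi^{-1}(0)=\{0\}$.

First we compare $\gamma$ with $\ell_v$. Choose $r_0>0$, depending only on the frame, so that the disc of radius $r_0$ about $0$ in the $f$-sphere is disjoint from its images under all $\sigma\notin G_0$. It contains no nonzero critical value of $f$. So the component $\mathcal D$ of its preimage containing $P$ is a disc, in which $P$ is the only zero of $f$. If $\sigma\mathcal D$ meets $\mathcal D$, then $\sigma\in G_0$, so $\sigma\mathcal D=\mathcal D$ and $\sigma\in I$. Thus $\mathcal D/I$ is a disc embedded in $E$, with coordinate $(f/r_0)^{1/\theta}$. By minimality,
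\begin{equation}\label{cap}
\log\gamma\le\ell_v+O(1/n).
\end{equation}
Also $\gamma^{-2}$ is at most the area of $E$, so $\ell_v\ge-O(1)$.

View the elements of $\F_k$ as functions on $\Omega$ through their branches at $P$, and put
\[
\|\varphi\|=\sup\bigl\{|\varphi(s)|\max(|s|,|s|^{-1})^{-2k}: s\in\Omega,\ |s|\ge\tfrac12\bigr\}.
\]
If $\varphi=\lambda t^i+\cdots$, then $\varphi/s^i$ is holomorphic on $\Omega$, with value $\lambda\gamma^{-i}$ at $0$. Apply the maximum principle on the unit disc if $i\le2k$, and the sub-mean value inequality on $\Omega$ if $i>2k$. This gives
\[
\log|\lambda|\le\log\|\varphi\|+i\log\gamma-c_*(i-2k)_+,
\]
where $c_*>0$ is the integral of $\log|s|$ against harmonic measure on $\partial\Omega$ seen from $0$.

Since $\psi$ is odd, $x\circ\psi=\gamma^2s^{-2}+\cdots$ is a univalent function of $s^{-2}$ for $|s|<1$. Its monic Faber polynomials satisfy
\[
P_j(x)=\gamma^{2j}\Bigl(s^{-2j}+\sum_{l\ge1}b_{jl}s^{2l}\Bigr),\qquad\sum_l l\,|b_{jl}|^2\le j,
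\]
by the area theorem \cite[\S3.1]{Po}. Let $j\le k+O(1)$. By Cauchy--Schwarz, $|P_j|=O(k\gamma^{2j}|s|^{-2j})$ where $|s|^{-2}\ge1+1/k$. By the maximum principle, $|P_j|=O(k\gamma^{2j})$ on the rest of $E$. By Koebe's theorem, the image of $\Omega\cap\{|s|\ge\frac12\}$ avoids a fixed neighbourhood of $0$, so the $\varphi_l$ are bounded there. Hence $\|P_j\varphi_l\|=O(k\gamma^{2j})$. Now apply Lemma~\ref{l:det} and \eqref{cap}.
\end{proof}

At a finite place, the following rounding lemma replaces the Faber polynomials. Here $|\cdot|_{b,r}$ is the supremum norm on the disc $|x-b|\le r$.

\begin{lemma}\label{l:round}
Let $F\in\C_p[x]$ be monic of degree $D\ge1$, and let $j\ge0$. There is a monic $P_j$ of degree $j$, whose roots are roots of $F$, such that for all $b$ and all $r>0$,
\[
\log|P_j|_{b,r}\le\frac jD\log|F|_{b,r}+\log\frac{\max(|b|,r)}r .
\]
\end{lemma}

\begin{proof}
Since discs are nested or disjoint, we can number the roots $x_1,\dots,x_D$ so that those in any disc are consecutive, and those in any disc about $0$ come first. Give $x_l$ the multiplicity $\lceil jl/D\rceil-\lceil j(l-1)/D\rceil$ in $P_j$. Let $N_F(u)$ and $N_P(u)$ count the roots in $|x-b|\le u$. Then $\frac jDN_F(u)-N_P(u)$ is always less than $1$, and it is at most $0$ for $u\ge|b|$. It remains to note that
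\[
\log|P_j|_{b,r}-\frac jD\log|F|_{b,r}=\int_r^\infty\Bigl(\frac jDN_F(u)-N_P(u)\Bigr)\frac{du}u.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:fin}
For $v\in S$ finite, $\ell_v\ge-O(1)$ and
\[
\log|D_k|_v\le A_k\ell_v+O\bigl(k(\log k+|\ell_v|)\bigr).
\]
\end{lemma}

\begin{proof}
Fix a skeleton $\Gamma$ of $Y^\circ$ at $v$. It is a connected finite metric graph with an infinite leg running to each point over $0$. For $h\ne0$ regular on $Y^\circ$, the function $\log|h|$ is piecewise affine on $\Gamma$. It is also subharmonic: its outgoing slopes at each point have nonnegative sum \cite[Theorem 5.15]{BPR}. Moreover,
\begin{equation}\label{thick}
\max(1,|x|_\xi)\le C\diam_\xi x\qquad(\xi\in\Gamma).
\end{equation}
This holds by continuity on compact parts, and far out on a leg $\diam_\xi x=|x|_\xi>1$.

Fix $r_0\in|\C_p^\times|$, depending only on the frame, with $r_0<1$ and $r_0<|f(\sigma P)|$ for all $\sigma\notin G_0$. Let $\mathcal D=\{\xi\in\Gamma:|f|_\xi<r_0\}$. Its ends are the legs running to the points $\sigma P$ with $\sigma\in G_0$. Its boundary $\partial\mathcal D$ is finite and nonempty, and $|f|=r_0$ there. Put $\|\varphi\|=\max_{\partial\mathcal D}|\varphi|$.

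\emph{The size of $y$ on $\partial\mathcal D$.} Let $U=\max(\log|y_1|,\log|y_2|)$ and $\xi\in\partial\mathcal D$. The function $U$ is subharmonic and not constant. By the maximum principle, the component of $\{U\ge U(\xi)\}$ containing $\xi$ is not compact. So a path in this set joins $\xi$ to some $\sigma P$. Its image under $f$ joins a point of absolute value $r_0$ either to $0$ or to a point of absolute value greater than $r_0$. The Berkovich line is a tree, so this image passes through the point given by the disc of radius $r_0$ about $0$. At a corresponding point $\xi'$ of the path, $|f|_{\xi'}=\diam_{\xi'}f=r_0$. Lemma~\ref{l:der} and $W=\theta c$ give
\begin{equation}\label{bdry}
U(\xi)\le U(\xi')=\log|y_1|_{\xi'}\le\tfrac12\log|c|+O(\log n).
\end{equation}

\emph{Leading coefficients.} Let $\varphi=\lambda t^i+\cdots\in\F_k$. Consider
\[
\log|\varphi|+\frac in\log|y_1|\quad(i\ge0),\qquad
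\log|\varphi|+\frac{|i|}{n+1}\log|y_2|\quad(i<0).
\]
This function is subharmonic, and it is eventually constant on each end of $\mathcal D$. The constant is $\log|\lambda|$ in the first case and $\log|\lambda|+\frac{|i|}{n+1}\log|c|$ in the second. It is the same on all ends, because $G_0$ multiplies $\varphi,y_1,y_2$ by roots of unity. By the maximum principle it is at most the maximum on $\partial\mathcal D$. Using \eqref{bdry}, $|i|=O(k)$ and $n\ge k^2$, we get
\begin{equation}\label{lead}
\log|\lambda|\le\log\|\varphi\|+i\,\ell_v+O(1+|\ell_v|).
\end{equation}

\emph{A small basis.} Fix $\beta\in K$ with $\rho_a(\sigma)_{11}+\beta\rho_a(\sigma)_{21}\ne0$ for all $a$ and $\sigma$. The product $H=\prod_\sigma(y_1+\beta y_2)\circ\sigma$ is an elliptic function with a pole of order $mn$. Its leading coefficient lies in a fixed finite set. So $H(z)H(-z)$ is a constant times a monic polynomial $F(x)$ of degree $mn$. By the parity in Lemma~\ref{l:vec}, $F$ is a form of degree $2m$ in $y_1,y_2$ with bounded coefficients. By \eqref{bdry},
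\[
\frac1{mn}\log|F|_\xi\le\frac\theta n\ell_v+O\Bigl(\frac{\log n}n\Bigr)\qquad(\xi\in\partial\mathcal D).
\]
The left side is at least $\log\diam_\xi x$. So \eqref{thick} gives $\ell_v\ge-O(1)$ and $\log\max(1,|x|_\xi)=O(1+|\ell_v|)$. Since the $\varphi_l$ are integral over $K[x]$, also $\log\|\varphi_l\|\le O(1+|\ell_v|)$. Lemma~\ref{l:round} and \eqref{thick} now provide monic polynomials $P_j$ with
\[
\log\|P_j\varphi_l\|\le2j\,\ell_v+O(1+|\ell_v|).
\]
Combine this with \eqref{lead} and Lemma~\ref{l:det}.
\end{proof}

\begin{proposition}\label{p:ineq}
There are computable constants $c_0>0$, $C_0$ and $n_0$ such that every Lam\'e vector $y$ of index $n\ge n_0$ satisfies:
\begin{enumerate}
\item $\Psi_a(4k)\le8k^2\ell(y)+C_0k\log k$ for all $a$ and all $k_0\le k\le\sqrt n$;
\item $\ell(y)\ge c_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each $\ell_v$ with $v\in S$ is bounded below, and $\ell(y)$ is bounded above by Proposition~\ref{p:good}. So $|\ell_v|=O(1)$. Summing Lemmas~\ref{l:arch} and~\ref{l:fin} gives
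\[
\sum_{v\in S}d_v\log|D_k|_v\le A_k\,\ell(y)-c_*A_k^++O(k\log k).
\]
For $\F^a$, Lemma~\ref{l:div} and \eqref{Ak} give (1). For $\F^0$ the left side is nonnegative, since $D_k$ is a nonzero $S$-integer. By \eqref{Ak}, one sufficiently large fixed $k$ gives (2).
\end{proof}

\section{Zeros of $L$-functions and density of the indices}\label{s:an}

If the frame has infinitely many indices, Propositions~\ref{p:good} and~\ref{p:ineq} give
\begin{equation}\label{H}
\Psi_a(4k)\le16\kappa k^2+C_0k\log k\qquad\text{for all $a$ and all $k\ge k_0$.}
\end{equation}
On the other hand $\Psi_a(X)\sim\kappa X^2$ by the prime number theorem. So \eqref{H} leaves no room for the usual oscillation of a sum over primes.

\subsection{Vanishing at the zeros}
For a Dirichlet character $\chi$ modulo $m$ put
\[
T^\chi=\frac1{\phi(m)}\sum_a\chi(a)T_a,\qquad\widehat T^\chi(s)=\int_0^\infty T^\chi(X)X^{-s-2}\,dX\quad(\Re s>-1).
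\]

\begin{lemma}\label{l:zero}
If \eqref{H} holds, then $\widehat T^\chi$ vanishes at every zero of $L(s,\chi)$ with $0<\Re s<1$.
\end{lemma}

\begin{proof}
The slopes of $\Psi_a$ are $O(X)$. So for a suitable $C$, the function $\Phi_a(X)=\kappa X^2+CX\log X-\Psi_a(X)$ is nonnegative for $X\ge2$. For $\Re s>1$,
\[
\int_2^\infty\Phi_a(X)X^{-s-2}\,dX=\frac\kappa{s-1}+\sum_\chi\bar\chi(a)\,\widehat T^\chi(s)\frac{L'}L(s,\chi)+H_a(s),
\]
where $H_a$ is holomorphic for $\Re s>0$. Sum over $a$. Only the principal character $\chi_0$ remains. Since $\widehat T^{\chi_0}(1)=\kappa$ and $\zeta(s)$ has no positive real zero, the sum is regular at every real $s>0$.

By Landau's theorem \cite[Lemma 15.1]{MV}, the Mellin integral of a nonnegative function is singular at its abscissa of convergence. So the integral of $\sum_a\Phi_a$, and hence that of each $\Phi_a$, converges for $\Re s>0$. By orthogonality, $\widehat T^\chi(s)\,L'(s,\chi)/L(s,\chi)$ has no pole in $0<\Re s<1$.
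\end{proof}

\subsection{The explicit formula}
Let $\chi^*$ be the primitive character inducing $\chi$, and write $\chi(-1)=(-1)^\iota$ with $\iota\in\{0,1\}$. We use Weil's explicit formula in the following form (cf.\ \cite[\S12.2]{MV}). Suppose that $\tilde h(s)=\int_0^\infty h(u)u^{s-1}du$ converges absolutely and decreases rapidly in a strip $-\eta\le\Re s\le1+\eta$, with $h$ continuous. Then
\begin{multline*}
\sum_\varrho\tilde h(\varrho)=\delta_\chi\bigl(\tilde h(0)+\tilde h(1)\bigr)+c_\chi h(1)-\sum_q\Lambda(q)\Bigl(\chi^*(q)h(q)+\bar\chi^*(q)\frac{h(1/q)}q\Bigr)\\
-\int_1^\infty\Bigl(u^{-\iota}\Bigl(h(u)+\frac{h(1/u)}u\Bigr)-\frac{2h(1)}{u^2}\Bigr)\frac{u\,du}{u^2-1}.
\end{multline*}
Here $\varrho$ runs over the nontrivial zeros, $c_\chi$ is a constant, and $\delta_\chi$ is $1$ for $\chi=\chi_0$ and $0$ otherwise.

\begin{proposition}\label{p:dens}
If \eqref{H} holds and the frame has an index, then its indices have positive upper density in $\frac1e\N$.
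\end{proposition}

\begin{proof}
Write $T=T^\chi$ and take $h(u)=uT(X/u)$, so that $\tilde h(s)=X^{s+1}\widehat T^\chi(s)$. The explicit formula applies after averaging over $X$ against any smooth weight with compact support in $(0,\infty)$. The sum over zeros vanishes by Lemma~\ref{l:zero}, and the other terms are continuous in $X$. Hence
\begin{equation}\label{weil}
\sum_q\Lambda(q)\Bigl(\chi^*(q)\,qT(X/q)+\bar\chi^*(q)\frac{T(qX)}{q^2}\Bigr)+J(X)-c_\chi T(X)
\end{equation}
is a polynomial in $X$, where
\[
J(X)=\int_1^\infty\bigl(u^{1-\iota}T(X/u)+u^{-2-\iota}T(uX)-2u^{-2}T(X)\bigr)\frac{u\,du}{u^2-1}.
\]

We compare the corners of the terms in \eqref{weil}. Put $Z_a(X)=\frac12\bigl(T_a'(X-0)-T_a'(X+0)\bigr)$, and define $Z=Z^\chi$ from $T^\chi$ in the same way. These functions are bounded by $1$ and supported on $\frac1e\N$. Moreover
\begin{equation}\label{corner}
Z_a=1\ \text{ on }\Theta_a,\qquad Z_a\le0\ \text{ elsewhere}.
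\end{equation}
Fix $\theta\in\frac1e\N$, and put $\nabla g=\bigl(2g(\theta)-g(\theta+\delta)-g(\theta-\delta)\bigr)/2\delta$. In what follows $\delta>0$ is small in terms of $\theta$, but the implied constants do not depend on $\theta$.

We have $\nabla[qT(X/q)]=Z(\theta/q)$. For $q\le1/e\delta$ we have $\nabla[q^{-2}T(qX)]=Z(q\theta)/q$. The larger $q$ contribute $O\bigl(\delta^{-1}\sum_{q>1/e\delta}\Lambda(q)q^{-2}\bigr)=O(1)$.

Next consider $\nabla J$. For $u$ in a neighbourhood of $1$ depending only on $\theta$,
\begin{align*}
\nabla[uT(X/u)]&=Z(\theta)\bigl(1-\theta(u-1)/\delta\bigr)_+,\\
\nabla[u^{-2}T(uX)]&=u^{-1}Z(\theta)\bigl(1-\theta(1-1/u)/\delta\bigr)_+.
\end{align*}
Outside this neighbourhood the first expression is bounded with bounded support, the second is $O(1/u)$, and both tend to $0$ almost everywhere as $\delta\to0$. By dominated convergence they contribute $o(1)$ there. The range $u\le1+2\delta/\theta$ contributes $O(1)$ to $\nabla J$. Hence
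\[
\nabla J=-2Z(\theta)\int_{1+2\delta/\theta}^\infty\frac{du}{u(u^2-1)}+O(1)=-Z(\theta)\log\frac\theta\delta+O(1).
\]
Applying $\nabla$ to \eqref{weil}, we obtain
\[
Z(\theta)\log\frac\theta\delta=\sum_{q\le1/e\delta}\bar\chi^*(q)\frac{\Lambda(q)}qZ(q\theta)+\sum_{q\mid e\theta}\chi^*(q)\Lambda(q)Z(\theta/q)+O(1).
\]

Now fix $\theta_0\in\Theta_{a_0}$, and let
\[
\mathcal S=\{r\in\N:(r,m)=1,\ r\theta_0\in\Theta_{ra_0}\}.
\]
Take $r\in\mathcal S$, $\theta=r\theta_0$ and $a=ra_0$. The terms with $(q,m)>1$ are $O(1)$ uniformly in $r$. Multiply by $\bar\chi(a)$ and sum over $\chi$:
\[
\log\frac\theta\delta=\sum_{\substack{q\le1/e\delta\\(q,m)=1}}\frac{\Lambda(q)}qZ_{aq}(q\theta)+\sum_{\substack{q\mid e\theta\\(q,m)=1}}\Lambda(q)Z_{a/q}(\theta/q)+O(1).
\]
The second sum is at most $\log(e\theta)$. Let $\delta\to0$, and use \eqref{corner} together with $\sum_{q\le X}\Lambda(q)/q=\log X+O(1)$. We find that the sum of $\Lambda(q)/q$ over all $q$ with $qr\notin\mathcal S$ is bounded uniformly in $r$. Thus, for some $C>0$,
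\begin{equation}\label{mult}
\sum_{q\le X,\ qr\in\mathcal S}\frac{\Lambda(q)}q\ge\log X-C\qquad(r\in\mathcal S,\ X\ge1).
\end{equation}

Finally, let $\alpha(L)$ be the sum of $1/r$ over $r\in\mathcal S$ with $\log r\le L$, and let $\beta(L)=\int_0^L\alpha$. Since $\log r=\sum_{q\mid r}\Lambda(q)$, inequality \eqref{mult} gives, with sums over the same $r$,
\[
L\alpha-\beta=\sum_r\frac{\log r}r\ge\sum_r\frac{L-\log r-C}r=\beta-C\alpha .
\]
So $(L+C)\alpha\ge2\beta$, and $\beta/(L+C)^2$ is nondecreasing. It is positive for $L>0$ because $1\in\mathcal S$. Hence $\alpha(L)\gg L$, and $\mathcal S$ has positive upper density.
\end{proof}

\section{Symmetric equations and proof of the main theorem}\label{s:sym}

\subsection{Shifting the index}
For $k\in\N$ put
\[
Q_1=n(n+1)\wp+B,\qquad Q_2=(n+k)(n+k+1)\wp+B^*,
\]
and $\Delta=Q_2-Q_1$, $\Sigma=Q_1+Q_2$. Direct substitution shows that $y\mapsto\frac12(g-h')y+hy'$ takes the solutions of $y''=Q_1y$ to solutions of $y''=Q_2y$ if and only if
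\begin{equation}\label{shift}
g'=\Delta h,\qquad h'''-2\Sigma h'-\Sigma'h+\Delta g=0 .
\end{equation}
Let $\mathcal X_k\subset\mathbb A^3$ be the set of $(n,B,B^*)$ for which \eqref{shift} has a nonzero solution $(g,h)$ in $\C[\wp,\wp']$ with poles of order at most $k$. It is Zariski closed and defined over $K$.

If $y$ and $y^*$ are Lam\'e vectors of the same type, with indices $n$ and $n+k$, then $(n,B,B^*)\in\mathcal X_k$. Indeed $y^*=Ay+hy'$, where $A=\det(y^*,y')/W$ and $h=\det(y,y^*)/W$ are elliptic, with poles of order at most $k$ and $k-1$.

\begin{lemma}\label{l:shift}
Let $|\cdot|$ be the absolute value at a place of the function field of an irreducible curve in $\mathcal X_k$. Put $R=\max(1,|n|)$. If $|2n+k+1|=R$, then $|B|,|B^*|\le R^2$.
\end{lemma}

\begin{proof}
Take a nonzero solution $(g,h)$ over the function field, and use the Gauss norm on polynomials in $\wp,\wp'$. A bar denotes the reduction after scaling to norm $1$, and $\sim$ denotes equality up to a nonzero constant. We have $\Delta=k(2n+k+1)\wp+\Delta_0$ with $\Delta_0=B^*-B$. So $\Delta\ne0$ and $h\ne0$; scale so that $|h|=1$. Write $g=g_0+g_1$, where $g_0$ is the constant term. Then $|g_1|=|\Delta|$ and $\bar g_1'\sim\bar\Delta\bar h$.

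No nonzero combination of $1$ and $\wp$ is the derivative of an elliptic function. Hence $\bar h$ is not constant, and $|h'|=1$.

Put $\Sigma_0=B+B^*$, and suppose that $\max(|\Sigma_0|,|\Delta_0|)>R^2$. In the second equation of \eqref{shift}, one of $2\Sigma_0h'$ and $\Delta g$ has norm greater than $R^2$. All the other terms have norm at most $R^2$. So $|\Delta g|>R^2$ and $\bar h'\sim\bar\Delta\bar g$. As before, $\bar g$ is not constant, so $|g|=|g_1|=|\Delta|$. Thus $|\Delta|>R$, and $\bar\Delta$ is constant. Now $\bar h'\sim\bar g$ and $\bar g'\sim\bar h$, which is impossible by comparing pole orders.
\end{proof}

\subsection{Frames with many indices}

\begin{proposition}\label{p:sym}
If the indices of a frame have positive upper density, then one of its equations is symmetric.
\end{proposition}

\begin{proof}
Fix a type whose indices have positive upper density, and write $B_n$ for the accessory parameters.

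\emph{Step 1. $B_n$ is a polynomial in $n$ on a set of positive upper density.} For some $k$, the $n$ such that $n$ and $n+k$ are both indices of this type have positive upper density. By Lemma~\ref{l:shift}, $\mathcal X_k$ has finite fibres over all $n\ne-(k+1)/2$. So these points $(n,B_n)\in K^2$ lie on an algebraic curve. Thin sets of integers have density zero \cite[Chapter 3]{Se}. Hence $B_n=b(n)$ on a set $\mathcal A$ of positive upper density, for some $b\in K(n)$.

Repeat the first argument for $\mathcal A$. With a new $k$, we get $(n,b(n),b(n+k))\in\mathcal X_k$ for infinitely many $n$, hence identically. By Lemma~\ref{l:shift}, a finite pole of $b$ would have to equal both $-(k+1)/2$ and $-(k+1)/2+k$. So $b$ is a polynomial. The same lemma at $n=\infty$ gives $\deg b\le2$.

Choose a solution of \eqref{shift} whose coefficients lie in $K[n]$ and have no common zero. Write the corresponding operator as $A+h\,d/dz$. For $n\notin\Z$ the monodromy of \eqref{lame} is irreducible, because the commutator of its generators is not unipotent. So the operator is injective on solutions. Its determinant is polynomial in $n$, so it is injective for all but finitely many $n$. Starting from a large $n_1\in\mathcal A$, we see that the equation with $B=b(n)$ has a nonzero solution in $K(Y)$ for every $n\in n_1+k\N$.

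\emph{Step 2. $b(0)=b(-1)=0$.} Let $\nu\in\{0,-1\}$, and suppose $b(\nu)=\beta^2\ne0$. Take a large prime $p$ which splits completely in $K(E[2],\beta)$. Take $n\in n_1+k\N$ with $n\equiv\nu\pmod p$. Reducing a solution, we get a nonzero function on $\bar Y$ with $u''=\beta^2u$. Factoring the operator, we get one with $u'=\pm\beta u$.

In characteristic $p$ we have $(d/dz)^p=H\,d/dz$, where $H$ is the Hasse invariant. So $\beta^p=H\beta$, and $H=1$. But $H$ is congruent to the trace of Frobenius. This trace is even, because $E[2]$ is rational, and at most $2\sqrt p$ in absolute value. This is a contradiction. Hence $b(n)=b_0\,n(n+1)$ for a constant $b_0$.

\emph{Step 3. The WKB expansion.} Put $V=\wp+b_0$ and $\lambda=n+\frac12$. The equation is $y''=(\lambda^2-\frac14)Vy$, and
\begin{gather*}
V'^2=4V^3+a_2V^2+a_1V+a_0,\\
a_2=-12b_0,\qquad a_1=12b_0^2-g_2,\qquad a_0=-4b_0^3+g_2b_0-g_3 .
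\end{gather*}
Let $\mathbb L=\C(E)(V^{1/2})$. The Riccati equation $R'+R^2=(\lambda^2-\frac14)V$ has a unique solution
\[
R(\lambda)=\lambda V^{1/2}+R_0+R_1\lambda^{-1}+\cdots\in\mathbb L((\lambda^{-1})).
\]
One finds $R_0=-V'/4V$ and
\begin{align*}
R_1&=-\tfrac18V^{1/2}+\tfrac18V''V^{-3/2}-\tfrac5{32}V'^2V^{-5/2}\\
&=\tfrac1{96}\bigl(2a_2V^{-1/2}+a_1V^{-3/2}\bigr)+\tfrac5{48}\bigl(V'V^{-3/2}\bigr)'.
\end{align*}
The series $u=A+hR(\lambda)$ is nonzero, since $V^{1/2}\notin\C(E)$. The series $R(\lambda)+u'/u$ solves the Riccati equation for $\lambda+k$. By uniqueness,
\[
u'/u=R(\lambda+k)-R(\lambda)=kV^{1/2}-kR_1\lambda^{-2}+\cdots .
\]
Write $u=\lambda^ju_0(1+O(\lambda^{-1}))$ and expand the logarithm. This shows that $R_1$ is a derivative in $\mathbb L$. So $2a_2V^{-1/2}+a_1V^{-3/2}$ has a primitive in $\mathbb L$.

This function is even in $z$ and odd in $V^{1/2}$. So the primitive may be taken of the form $V'V^{-3/2}F(V)$, with $F$ rational. It has poles only where $V=0$, so $F$ is a polynomial in $1/V$. We use the identity
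\[
(V'V^s)'=(4s+6)V^{s+2}+(s+1)a_2V^{s+1}+(s+\tfrac12)a_1V^s+s\,a_0V^{s-1}
\]
and compare the lowest powers of $V$.

If $a_0\ne0$, then $F=0$. So $a_1=a_2=0$, that is, $b_0=g_2=0$. If $a_0=0$, then $a_1\ne0$ because $E$ is smooth, and $F=-1$. The coefficient of $V^{-1/2}$ gives $2a_2=a_2/2$, so $b_0=g_3=0$. In both cases the equations with $n\in\mathcal A$ are symmetric.
\end{proof}

\begin{lemma}\label{l:all}
If one equation of a frame is symmetric, then all its equations are.
\end{lemma}

\begin{proof}
Let $z\mapsto\omega z$ be an automorphism of $E$ of order $3$ or $4$. It preserves the symmetric equation. By the parity in Lemma~\ref{l:vec}, it acts on the germ at $P$ of its Lam\'e vector by a diagonal matrix. So, for one $a$, it changes the projective representation of $\pi_1(E\setminus0)$ given by $\rho_a$ by a diagonal conjugation. Applying field automorphisms, we get the same for every $a$.

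Let $y$ be any Lam\'e vector of the frame. For a suitable diagonal matrix $D$, the vectors $y(z)$ and $Dy(\omega z)$ have the same projective monodromy. Their determinant has monodromy $\pm1$, is regular outside $0$, and vanishes at $0$. So it is zero, and $f(\omega z)$ is a constant multiple of $f(z)$. Comparing Schwarzian derivatives gives $\omega^2B=B$. Hence $B=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
By Lemma~\ref{l:frame} and Proposition~\ref{p:order}, all the equations come from finitely many frames, with a computable bound on $m$. These frames can be listed: the number of coverings of each degree is given by group theory, and their equations over $\overline\Q$ can be found by exhaustive search.

Fix a frame. Whether a given $n\in\frac1e\N$ is an index, and with which $B$, is decided by linear algebra. So we can compute each $\Psi_a(4k)$ to any precision. The same holds for $\kappa$, since $0\le T_a\le1$. Run the following three searches in parallel.
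\begin{enumerate}
\item[(a)] Look for an index whose equation is symmetric.
\item[(b)] Look for a rational $\eta>0$ with $2\kappa+\eta<c_0$.
\item[(c)] Look for $a$, $k\ge k_0$ and a rational $\eta>0$ with
\[
\Psi_a(4k)>8k^2(2\kappa+\eta)+C_0k\log k.
\]
\end{enumerate}

One of them succeeds. Indeed, if (b) never does, then $\kappa>0$, so the frame has an index. If (c) never does, then \eqref{H} holds. In that case Propositions~\ref{p:dens} and~\ref{p:sym} show that (a) succeeds.

If (a) succeeds, all equations of the frame are symmetric by Lemma~\ref{l:all}. If (b) or (c) succeeds, then Propositions~\ref{p:good} and~\ref{p:ineq} contradict each other for every index beyond a computable bound. The frame then has finitely many equations, and we list them by linear algebra. This proves both parts of the theorem. \qed

\begin{remark}
The bound on $n$ is computable, but we have not made it explicit and have not run the algorithm. In particular, it is asked in \cite{CWW} whether \eqref{sym} accounts for all equations with $n\notin\frac12+\Z$ on the tori $j=0$ and $j=1728$. Theorem~\ref{t:main} shows that there are at most finitely many exceptions and reduces the question to a finite computation. We do not know whether an exception exists.
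\end{remark}

\begin{thebibliography}{99}

\bibitem{BPR} M.~Baker, S.~Payne and J.~Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, Contemp. Math. 605 (2013), 93--121.

\bibitem{Be} V.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.

\bibitem{BW} F.~Beukers and A.~van der Waall, \emph{Lam\'e equations with algebraic solutions}, J. Differential Equations 197 (2004), 1--25.

\bibitem{Bo} J.-B.~Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES 93 (2001), 161--221.

\bibitem{CDT} F.~Calegari, V.~Dimitrov and Y.~Tang, \emph{The linear independence of $1$, $\zeta(2)$, and $L(2,\chi_{-3})$}, arXiv:2408.15403.

\bibitem{CKL} Z.~Chen, T.-J.~Kuo and C.-S.~Lin, \emph{Proof of a conjecture of Dahmen and Beukers on counting integral Lam\'e equations with finite monodromy}, arXiv:2105.04734.

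\bibitem{CWW} Y.-C.~Chou, C.-L.~Wang and P.-S.~Wu, \emph{Characterization and enumeration on Lam\'e equations with finite monodromy}, arXiv:2402.16286.

\bibitem{CWW2} Y.-C.~Chou, C.-L.~Wang and P.-S.~Wu, \emph{Hemisphere rigidity and moduli of unitary integral Lam\'e equations}, arXiv:2612.42250.

\bibitem{Ch} G.~V.~Chudnovsky, \emph{On the method of Thue--Siegel}, Ann. of Math. 117 (1983), 325--382.

\bibitem{Da} S.~Dahmen, \emph{Counting integral Lam\'e equations by means of dessins d'enfants}, Trans. Amer. Math. Soc. 359 (2007), 909--922.

\bibitem{De} P.~Deligne, \emph{Preuve des conjectures de Tate et de Shafarevitch}, S\'eminaire Bourbaki, exp.~616, Ast\'erisque 121--122 (1985).

\bibitem{Er} A.~Eremenko, \emph{On metrics of constant positive curvature with four conic singularities on the sphere}, arXiv:1905.02537.

\bibitem{Mah} K.~Mahler, \emph{On a theorem of Liouville in fields of positive characteristic}, Canad. J. Math. 1 (1949), 397--400.

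\bibitem{Mai} R.~S.~Maier, \emph{Algebraic solutions of the Lam\'e equation, revisited}, J. Differential Equations 198 (2004), 16--34.

\bibitem{MV} H.~L.~Montgomery and R.~C.~Vaughan, \emph{Multiplicative number theory I}, Cambridge Univ. Press, 2007.

\bibitem{Po} Ch.~Pommerenke, \emph{Univalent functions}, Vandenhoeck \& Ruprecht, 1975.

\bibitem{Se} J.-P.~Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.

\bibitem{Si} J.~H.~Silverman, \emph{The arithmetic of elliptic curves}, Springer, 1986.

\bibitem{St} K.~Strebel, \emph{Quadratic differentials}, Springer, 1984.

\bibitem{Wu} P.-S.~Wu, \emph{A simple proof of Dahmen's conjectures}, arXiv:2211.03067.

\bibitem{Za} L.~Zapponi, \emph{Some arithmetic properties of Lam\'e operators with dihedral monodromy}, Riv. Mat. Univ. Parma (7) 3* (2004), 347--362.

\end{thebibliography}
\end{document}
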